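\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\V}{\mathcal V}
\newcommand{\Ss}{\mathcal S}
\newcommand{\w}{\mathbf w}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\begin{abstract}
Khodorovskiy proved that a Lagrangian pinwheel in a symplectic 4-manifold is the core of some small rational homology ball, and used that ball to define the symplectic rational blow-up. We show that the ball can be as large as the volume allows. In any closed connected symplectic 4-manifold, disjoint pinwheels extend to disjoint rational homology ellipsoids of prescribed sizes, provided that these are thin enough and their volumes fit. For $\CP^2$ we reduce the embedding problem to an explicit ball packing problem, compute the first step after each Markov staircase, and give a threshold for full fillings that is valid for all Markov numbers. This answers two questions of Adaloglou, Brendel, Evans, Hauber and Schlenk.
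\end{abstract}

\title{Volume-filling Symplectic Rational Blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The rational blow-down of Fintushel and Stern \cite{FS} exchanges a chain of spheres in a 4-manifold for a rational homology ball. Symington \cite{Sym} showed that it can be done symplectically. Khodorovskiy \cite{Kho} constructed the inverse operation from a Lagrangian 2-complex, now called a \emph{pinwheel}. Her main theorem says that a pinwheel of type $(n,1)$ is the core of an embedded rational homology ball $(B_n,\lambda\omega_n)$ for some small $\lambda>0$, and that this ball can be traded for the chain. The same holds for pinwheels of any type $(p,q)$; see \cite{ES,ABH}.

That theorem gives no control on the size of the ball. Sizes are measured by the \emph{pin-ellipsoids} $E_{p,q}(\alpha,\beta)$ of \cite{ABEHS}. These are rational homology balls of volume $p^2\alpha\beta$ around the standard pinwheel $L_{p,q}$, where $\vol=\int\omega^2$. We study the following question: \textbf{how much of a symplectic 4-manifold can a rational blow-up remove?}

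Non-squeezing theorems for pin-ellipsoids are proved in \cite{AH,ABH}. The most complete result so far is that of Adaloglou, Brendel, Evans, Hauber and Schlenk \cite{ABEHS} for $\CP^2$, with lines of area $1$. By Evans and Smith \cite{ES}, $p$ must then be a Markov number. The embedding problem is solved in \cite{ABEHS} for
\[
\alpha,\beta<\sigma_p=\tfrac12\Big(3+\sqrt{9-4/p^2}\Big),
\]
where the answer is an infinite staircase. Two questions are left open in \cite[\S1.5]{ABEHS} for $p\ge2$. Does $E_{p,q}(\alpha,\beta)$ fill $\CP^2$ whenever $\alpha/\beta$ is sufficiently large or small? Does the optimal $\beta$ jump at $\alpha=\sigma_p$?

We show that full fillings exist in every closed manifold and around every pinwheel.

\begin{thmA}
(Theorem~\ref{thm:main}) Let $L_1,\dots,L_m$ be disjoint Lagrangian pinwheels, of types $(p_i,q_i)$, in a closed connected symplectic 4-manifold $(X,\omega)$. Let $v_1,\dots,v_m>0$ have sum $\vol X$. Then there is $\beta_0>0$ such that, whenever
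\[
\min(\alpha_i,\beta_i)\le\beta_0\quad\text{and}\quad p_i^2\alpha_i\beta_i<v_i\qquad(1\le i\le m),
\]
there are disjoint symplectic embeddings $E_{p_i,q_i}(\alpha_i,\beta_i)\hookrightarrow X$ with cores $L_i$.
\end{thmA}

There is no hypothesis on $b^+$ or on the class $[\omega]$, and the volume bound is optimal. Some thinness is necessary, since $E_{p,q}(\alpha,\alpha)$ never fills $\CP^2$ for $p>2$ \cite{ABEHS}. Cutting out the ellipsoids gives the rational blow-up of $X$, blown up further at points of the chains, with a symplectic form of volume as close as we like to $\vol X-\sum p_i^2\alpha_i\beta_i$.

For $\CP^2$ we can be explicit. Let $\beta_{p,q}(\alpha)$ be the supremum of those $\beta$ for which $E_{p,q}(\alpha,\beta)$ embeds in $\CP^2$.

\begin{thmB}
Suppose that $p\ge 2$ and that $\CP^2$ contains a $(p,q)$-pinwheel.
\begin{enumerate}[(i)]
\item If $\sigma_p\le\alpha<3+\frac{p-q}{3p}$, then
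$\displaystyle\beta_{p,q}(\alpha)=\max\Big\{3-\alpha,\ \frac{3}{p(10p-q)}\Big\}$.
\item If $\alpha\ge4$, then $\displaystyle\beta_{p,q}(\alpha)=\frac1{p^2\alpha}$.
\end{enumerate}
\end{thmB}

Since $3-\sigma_p=1/(p^2\sigma_p)$, there is no jump at $\sigma_p$. The constant $4$ cannot be lowered to $3.76$ (Remark~\ref{r:window}). Between the two ranges, Proposition~\ref{p:crit} gives an exact criterion, but we do not list the steps that occur there. The corresponding problem for ordinary ellipsoids was solved by McDuff and Schlenk \cite{MS}.

The closest relative of Theorem~A is Edtmair's theorem \cite{Edt} that thin ordinary ellipsoids fill any compact connected symplectic 4-manifold. It extends the packing stability theorems of Biran \cite{Bir} and Buse, Hind and Opshtein \cite{BHO}. Edtmair allows smooth boundary, which we do not. His statement does not control the position of the ellipsoid, whereas we must attach ours to a given pinwheel. We therefore prove a version relative to a divisor (Lemma~\ref{l:rel}), without using his theorem. The plan of filling simple pieces by thin ellipsoids of a common width and then joining them is his. The use of several Donaldson surfaces for an irrational class is due to Opshtein \cite{Ops}. Our use of inflation follows McDuff \cite{McD} and Cristofaro-Gardiner \cite{CG}.

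In section~\ref{sec:back} we describe pin-ellipsoids and collect the results that we quote. Section~\ref{sec:main} proves Theorem~A, assuming a proposition about toric domains that is proved in section~\ref{sec:prop}. Section~\ref{sec:cp2} contains the computations for $\CP^2$.

\section{Background}\label{sec:back}

\subsection{Description of the pin-ellipsoids}
We put $S^1=\R/\Z$ and identify homology with cohomology by Poincar\'e duality. On $\C$ we write $\mu=\pi|z|^2$, $\omega_\C=d\mu\wedge d\phi$ and $\D(b)=\{\mu\le b\}$. The ordinary ellipsoid is $E(a,b)=\{\pi|z_1|^2/a+\pi|z_2|^2/b\le1\}$. For $\Omega\subset\R\times[0,\infty)$ let
\[
T(\Omega)=\{(t,\theta,z)\in\R\times S^1\times\C:(t,\mu)\in\Omega\},
\]
with the form $dt\wedge d\theta+\omega_\C$. Its volume is twice the area of $\Omega$.

Let $0<q<p$ be coprime. The rational homology ball $B_{p,q}$ is a Liouville manifold with skeleton $L_{p,q}$; see \cite{ABEHS,ABH}. The complement of the skeleton is the symplectization of a lens space. It is toric, and its moment image is the cone spanned by $(p^2,pq-1)$ and $(0,1)$, without the vertex. The pin-ellipsoid $E_{p,q}(\alpha,\beta)$ is the union of $L_{p,q}$ and the preimage of the triangle with vertices $0$, $\alpha(p^2,pq-1)$ and $\beta(0,1)$. One has $E_{p,q}(\alpha,\beta)\cong E_{p,p-q}(\beta,\alpha)$.

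An integral linear map takes the two spanning vectors to $(1,0)$ and $(p^2\kappa_0,p^2)$, where
\[
\kappa_0=\frac{p(p-q)-1}{p^2}.
\]
The triangle then becomes
\begin{equation}\label{eq:tri}
\{\mu\ge0,\ \ 0\le t-\kappa_0\mu\le\alpha(1-\mu/b)\},\qquad b=p^2\beta .
\end{equation}
An integral shear changes $\kappa_0$ by an integer.

By a \emph{Lagrangian $(p,q)$-pinwheel} in $X$ we mean the image of $L_{p,q}$ under a symplectic embedding of a neighborhood. Khodorovskiy's neighborhood theorem \cite{Kho} identifies this with the intrinsic notion; see \cite{ABH} for details.

\subsection{Review of divisors and inflation}
A \emph{divisor} is a finite union of closed embedded symplectic surfaces that meet $\omega$-orthogonally and have no triple points. Its double points are called nodes. We use four standard facts.

\begin{enumerate}[(F1)]
\item Positive transverse intersections of symplectic surfaces can be made orthogonal by a small isotopy of one of them \cite[Lemma 2.3]{Gom}. A neighborhood of a divisor is determined by its topology and the areas of its components, and is toric if the divisor is a chain of spheres \cite{Sym,MO}. These statements hold with parameters. If $\V$ is a divisor for each form in a path of cohomologous symplectic forms, then Moser's isotopy can be chosen to preserve $\V$.

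\item Let $\eta$ be a symplectic form on a closed connected 4-manifold, with $[\eta]$ a real multiple of a rational class. Let $J$ be $\eta$-compatible and let $\V$ be a $J$-holomorphic divisor. Then there are connected surfaces dual to arbitrarily large multiples of $[\eta]$, with tangent planes arbitrarily close to $J$-complex, that avoid the nodes and meet $\V$ transversely and positively \cite{Don}, \cite[Theorem 8.1]{CM}.

\item The \emph{exceptional classes}, those of embedded symplectic $(-1)$-spheres, do not change when the form is deformed. Each has a possibly reducible holomorphic representative for every tame almost complex structure, and distinct ones pair nonnegatively; see \cite{MO}.

\item Let $(Y,\omega_0)$ be a rational symplectic 4-manifold with a divisor $\Ss$. Let $A$ be a rational class with $A^2>0$ and $A\cdot[\omega_0]>0$ that is nonnegative on the exceptional classes and on the components of $\Ss$. Then $\omega_0$ extends to a family of symplectic forms $\omega_\rho$, $0\le\rho<1$, nondegenerate on $\Ss$, in the classes $(1-\rho)[\omega_0]+\rho A$ \cite[Example 1.2.5 and Lemma 1.2.11]{MO}.
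\end{enumerate}

\subsection{Description of the blow-up and blow-down}\label{sec:cut}
Consider a toric chart over a rational cone, with a pinwheel or an orbifold point over the vertex. Let $l_1,\dots,l_k$ be the primitive normals added in a toric resolution of the cone. Choose small $c_j>0$ so that each line $l_j=c_j$ contributes an edge to the polygon $\bigcap\{l_j\ge c_j\}$. Remove the part over $\Omega=\bigcup\{l_j<c_j\}$, together with the pinwheel or point, and take the symplectic cut. This creates a chain of spheres $S_j$, and the new form has class $[\omega]-\sum c_jS_j$. For a pinwheel and the minimal resolution, this is the symplectic rational blow-up.

Conversely, suppose that such a chain is a divisor for a form in a class $H-\sum c_jS_j$, where $H\cdot S_j=0$ for all $j$. By (F1), its neighborhood is the toric model with the numbers $c_j$. We may therefore \emph{blow down}, that is, replace the chain by the part over $\Omega$.

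If $a/b$ is rational, $\w(a,b)$ denotes the weight expansion. It lists the side lengths of the squares cut from an $a\times b$ rectangle by the Euclidean algorithm, so $w_i\le\min(a,b)$ and $\sum w_i^2=ab$. We put $\w(a,0)=\emptyset$. Removing the triangle with legs $a,b$ from a smooth corner corresponds to toric blow-ups with total transforms $E_i$, and changes the class by $-\sum w_iE_i$ \cite{McD}.

\section{Volume-filling rational blow-up - main theorem}\label{sec:main}

\subsection{Statement of the main theorem}
\begin{thm}\label{thm:main}
Let $X$, $L_i$ and $v_i$ be as in Theorem~A. There is $\beta_0>0$ such that, if $\beta_i\le\beta_0$ and $p_i^2\alpha_i\beta_i<v_i$ for all $i$, then there are disjoint symplectic embeddings $E_{p_i,q_i}(\alpha_i,\beta_i)\hookrightarrow X$ that agree near $L_{p_i,q_i}$ with the given parametrizations of the pinwheels.
\end{thm}

Theorem~A follows by the symmetry that exchanges $\alpha$ and $\beta$. The proof uses Proposition~\ref{p:toric} and Lemmas~\ref{l:join} and~\ref{l:rel}.

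\subsection{Wedges and tubes}
For $\kappa\in\R$ define the \emph{wedge}
\[
W_\kappa(a,b)=T\big(\{\mu\ge0,\ \ 0\le t-\kappa\mu\le a(1-\mu/b)\}\big).
\]
It has \emph{length} $a$, \emph{width} $b$ and volume $ab$. In the coordinate $x=t-\kappa\mu$ its form is $d((x+\kappa\mu)\,d\theta)+\omega_\C$. We call $\{x=0\}$ its \emph{mouth}. Away from the mouth, $W_0(a,b)$ is $E(a,b)\setminus\{z_1=0\}$.

\begin{prop}\label{p:toric}
Let $\Delta\subset\R\times[0,\infty)$ be a compact convex polygon with rational slopes. Suppose that the origin is a vertex, with edges in the directions $(1,0)$ and $(\kappa,1)$. There is $b_0(\Delta)>0$ such that, if $b\le b_0(\Delta)$ and $ab<\vol T(\Delta)$, then $W_\kappa(a,b)$ embeds symplectically in $T(\Delta)$. The embedding is the identity near the mouth and sends all other points to the interior.
\end{prop}

The proof is in section~\ref{sec:prop}. We take $b_0(\Delta)$ smaller than the height of the edge in direction $(\kappa,1)$, and by scaling we take $b_0(s\Delta)=s\,b_0(\Delta)$. Using $(t,\theta)\mapsto(\text{const}-t,-\theta)$, we will apply the proposition at the lower \emph{right} vertex of our polygons.

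Let $R$ be a compact connected oriented surface with boundary. Let $\lambda_c$, $0\le c\le\tau$, be a smooth family of 1-forms on $R$ with $d\lambda_c>0$. The \emph{tube} defined by $\lambda$ is $R\times\D(\tau)$ with the form $\omega_\lambda=d(\lambda_\mu)+\omega_\C$. Its \emph{profile} is $g(c)=\int_Rd\lambda_c$. We make two observations.

\begin{enumerate}[(T1)]
\item If $\lambda'_c-\lambda_c=dK_c$, then rotating the fiber through the angle $\partial_cK_c|_{c=\mu}$ pulls $\omega_\lambda$ back to $\omega_{\lambda'}$.
\item If $\lambda'_c=\lambda_c$ near $\partial R$, then the two tubes are symplectomorphic by a map that is the identity near $\partial R\times\D(\tau)$.
\end{enumerate}

For (T2), interpolate linearly. The Moser vector field vanishes near $\partial R\times\D(\tau)$, and it preserves $\mu$ because $\lambda'-\lambda$ annihilates $\partial_\phi$.

Fix $b\le\tau$. Suppose that in collar coordinates around a boundary circle $\{x=0\}$ we have
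\[
\lambda_c=(x+\kappa c+\text{const})\,d\theta\qquad\text{for }c\le b .
\]
We call the circle an \emph{inlet of slope $\kappa$} if $R$ lies on the side $x\ge0$, and an \emph{outlet} if it lies on the side $x\le 0$. A wedge $W_\kappa(a',b)$ can be attached along its mouth to an outlet of slope $\kappa$.

\begin{lemma}\label{l:join}
Let $Z$ be a tube with profile $g$ and with an inlet of slope $\kappa$. Let $Z^+$ be $Z$ with a wedge of length $a'$ and width $b$ attached to an outlet, or let $Z^+=Z$ and $a'=0$. Consider finitely many polygons
\[
\Delta_j=\{0\le\mu\le\tau_j,\ 0\le t\le f_j(\mu)\},\qquad\tau_j\le\tau,
\]
where $f_j$ is affine with rational slope on $[0,\tau_j]$ and zero beyond $\tau_j$. Suppose that $\sum f_j<g$ on $[0,\tau]$ and that $b\le b_0(\Delta_j)$ for all $j$. If
\[
ab<a'b+\sum_j\vol T(\Delta_j),
\]
then $W_\kappa(a,b)$ embeds symplectically in $Z^+$, by a map that is the identity in the inlet coordinates near the mouth.
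\end{lemma}

\begin{proof}
First we rearrange the tube. Choose smooth positive functions $\tilde f_j\ge f_j$ on $[0,\tau]$, equal to $f_j$ on $[0,b]$, with $\sum\tilde f_j<g$. Choose disjoint discs $D_j$ in the interior of $R$. Let $G$ be the graph formed by the inlet, the outlet (if any), the circles $\partial D_j$, and disjoint arcs joining the inlet to each of the other circles. There is a smooth family of area forms $\sigma_c$ on $R$ such that:
\begin{itemize}
\item $\sigma_c=d\lambda_c$ near $\partial R$, and $\int_R\sigma_c=g(c)$;
\item $\sigma_c$ is rotationally symmetric near $D_j$ and gives $D_j$ area $\tilde f_j(c)$;
\item near $G$, the form $\sigma_c$ does not depend on $c\in[0,b]$.
\end{itemize}
Indeed, the neighborhoods in question can be taken so thin that they use almost none of the spare area $g-\sum\tilde f_j$. The remainder is placed in their complement.

Since $\sigma_c-d\lambda_c$ has compact support and integral zero, $\sigma_c$ has a primitive equal to $\lambda_c$ near $\partial R$. Adding exact forms, we make this primitive equal to $t_j(r,c)\,d\theta$ in polar coordinates near $D_j$. By (T2), we may assume that $\lambda_c$ is this primitive.

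Over the punctured disc $D_j$, the map $(r,\theta,z)\mapsto(t_j(r,\mu),\theta,z)$ identifies the tube with $T(\{0<t\le\tilde f_j(\mu)\})$. Near $\partial D_j$ we have $t_j=f_j(c)-x(r)$ for $c\le b$. So Proposition~\ref{p:toric} gives, over $D_j$, a wedge of width $b$ and any length $a_j<\vol T(\Delta_j)/b$, attached in the standard way along $\partial D_j$. Choose the $a_j$ so that $a<a'+\sum a_j$.

Now we join the wedges. Let $P$ be a thin neighborhood of $G$ in the complement of the open discs. Attach to $P$ the base annuli $[0,a_j]\times S^1$ and $[0,a']\times S^1$ of the wedges. The resulting surface $S$ carries forms $\lambda_c$, $c\le b$, with $d\lambda_c$ independent of $c$. Let $h\colon S\to[0,b]$ equal $b$ on $P$ and decrease linearly to $0$ across each attached annulus. We have embedded $\{\mu\le h\}\subset(S\times\D(b),\omega_\lambda)$ in $Z^+$.

Grow an annulus out of the inlet as follows. Start with a thin collar and push a finger along each arc of $G$. Inside $P$, widen each finger until it occupies all but a fraction $\epsilon$ of the circle at which it arrives. Then advance the fingers into the attached annuli, at speeds proportional to their lengths. When they have advanced by a fraction $s$, we have $h\ge b(1-s)$ on the growing annulus. Its area is then at least $(1-\epsilon)s(a'+\sum a_j)$, which exceeds $sa$ if $\epsilon$ is small.

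Round the corners and let the rest of the free boundary move very slowly, so that the free boundaries form a smooth foliation. Parametrizing this foliation by area, as in \cite[\S3.1]{Sch}, gives an area-preserving embedding $\psi\colon[0,a]\times S^1\to S$ that is the identity near $x=0$ and satisfies
\[
h(\psi(x,\theta))\ge b(1-x/a).
\]
The form $\psi^*\lambda_c-(x+\kappa c+\text{const})\,d\theta$ is closed and vanishes near $x=0$. Hence it equals $dK_c$, with $K_c=0$ near $x=0$. By (T1), $\psi$ lifts to the required embedding.
\end{proof}

\subsection{Filling a manifold relative to a divisor}

\begin{lemma}\label{l:rel}
Let $(M,\omega)$ be a closed connected symplectic 4-manifold with a divisor $\V$. Let $V_1,\dots,V_m$ be components of $\V$, not necessarily distinct, and let $v_i>0$ have sum $\vol M$. There is $b_0>0$ such that, if $b_i\le b_0$ and $a_ib_i<v_i$, then there are disjoint symplectic embeddings $\varphi_i\colon E(a_i,b_i)\to M$ that avoid the nodes and satisfy
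\[
\varphi_i^{-1}(\V)=\varphi_i^{-1}(V_i)=\{z_1=0\}.
\]
\end{lemma}

\begin{proof}
The \emph{rank} $r$ of $\omega$ is the dimension of the smallest subspace $\mathcal R\subset H^2(M;\R)$ that is defined over $\Q$ and contains $[\omega]$. We say that the shares are rational if every $v_i/\vol M$ is rational. Step~3 proves the lemma for $r=1$ and rational shares. Step~4 deduces the lemma for $\omega$ from the lemma with rational shares for a form $\omega'$, whose rank is less than $r$ if $r\ge2$ and is $1$ if $r=1$. The lemma then follows by induction.

\smallskip
\emph{Step 1: splitting the form.} We write $\omega=\omega'+\eta$, with $\eta$ of rank one. If $r=1$, take $\eta=s\omega$ with $0<s<1$.

If $r\ge2$, complete $[\omega]$ to a basis of $\mathcal R$ by classes of closed forms that vanish near the nodes. In the span of these forms and $\omega$, choose $\omega_1,\dots,\omega_r$ close to $\omega$, with rational classes, such that $\omega=\sum k_j\omega_j$ with all $k_j>0$. Put $\eta=k_r\omega_r$. Then $\omega'$ has rank less than $r$.

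In both cases $\eta$ and $\omega'$ are close to positive multiples of $\omega$, and are equal to such multiples near the nodes. Hence there is a $J$, compatible with $\eta$ and tamed by $\omega'$, for which $\V$ is holomorphic. By (F2) there is a connected surface $\Sigma$ with $[\eta]=\tau[\Sigma]$, $\tau>0$, that is symplectic for $\omega'+\rho\eta$ for all $\rho\in[0,1]$. It meets each component of $\V$ positively, in at least $m$ points. Put $e=\Sigma^2>0$. By (F1), $\Sigma$ can be moved in a family $\Sigma^\rho$ so that $\V\cup\Sigma^\rho$ is a divisor for $\omega'+\rho\eta$. We write $\Sigma$ for $\Sigma^0$.

\smallskip
\emph{Step 2: the disc bundle.} Let $\sigma=\omega'|_\Sigma$. Choose a unitary connection form $\vartheta$ on the normal bundle with $d\vartheta=-\Theta$, where $\Theta\ge0$ and $\int_\Sigma\Theta=e$. Choose a tubular neighborhood in which $\omega'=\sigma+d(\mu\vartheta)$ and $\V$ is a union of fibers. Replace it by the disc bundle with form $\sigma+\tau\Theta+d(\mu\vartheta)$ whose range of $\mu$ is longer by $\tau$, gluing by $\mu\mapsto\mu+\tau$. The result is
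\[
M^\sharp=(M\setminus\Sigma,\omega')\cup U,\qquad U=\{\mu\le\tau\},
\]
and $\V$ extends over $U$ as a union of fibers. The reduced form of $U$ at level $c$ is $\sigma+(\tau-c)\Theta$.

For any such choices, $(M^\sharp,\V)$ is symplectomorphic to $(M,\omega,\V)$. To see this, extend the choices smoothly in $\rho$ and make the same construction for $\omega'+\rho\eta$ and $\Sigma^\rho$, with $(1-\rho)\tau$ in place of $\tau$. This is a path from $M^\sharp$ to $(M,\omega)$ in the constant class $[\omega]$, so (F1) applies.

We will choose disjoint discs $\Sigma_i\subset\Sigma$, each containing exactly one point of $\V\cap\Sigma$, which lies on $V_i$. Let $\delta_i^0\subset\Sigma_i$ be a tiny disc about this point, and take $\Theta=0$ near it. The part of $U$ over $\delta^0_i$ is a polydisc. Over $\Sigma_i$, with $\delta_i^0$ removed, $U$ is a tube with an inlet of slope $0$. A wedge $W_0(a_i,b_i)$ starting at that inlet, together with the polydisc, contains an ellipsoid $E(a_i,b_i)$ that meets $\V$ as required. So it suffices to construct disjoint wedges that start at these inlets and miss $\V$.

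\smallskip
\emph{Step 3: rank one and rational shares.} Here $\Sigma$ can be chosen independently of $s$, with $[\omega]=\tau_1[\Sigma]$ and $\tau=s\tau_1$. Let $\nu_i=v_i/\vol M$, and give $\Theta$ integral $\nu_ie$ over $\Sigma_i$. The $i$th tube then has profile greater than $\nu_ie(\tau-c)$. Let
\[
\Delta_i=\{0\le\mu\le\tau_1,\ 0\le t\le\nu_ie(\tau_1-\mu)\},
\]
so that $\vol T(\Delta_i)=v_i$. Apply Lemma~\ref{l:join} to the single polygon $s\Delta_i$ and let $s\to1$. This proves the claim with $b_0=\frac12\min_i b_0(\Delta_i)$.

\smallskip
\emph{Step 4: the inductive step.} Fix the splitting $\omega=\omega'+\eta$. Put $\ell=\int_\Sigma\sigma$ and $v'=\vol(M,\omega')$, so that $\vol M=v'+2\tau\ell+e\tau^2$. Choose positive rational numbers $\nu_i$ with sum $1$, close to $v_i/\vol M$. Define $\ell_i>0$ by
\[
v_i=2\tau\ell_i+\nu_i(v'+e\tau^2).
\]
Then $\sum\ell_i=\ell$.

Apply the inductive hypothesis to $(M,\omega',\V\cup\Sigma)$, with all $m$ components equal to $\Sigma$ and with volumes $\nu_iv'$. Fix $b_i'<\ell_i$ below the resulting bound, in such a way that $a_i'=\nu_iv'/b_i'$ is a rational multiple of $b_i'$. For each $s<1$ we get disjoint ellipsoids $E(sa_i',sb_i')$ that miss $\V$ and meet $\Sigma$ in discs $\delta_i$ of area $sb_i'$.

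Choose $\Sigma_i\supset\delta_i$, and $\delta_i^0$ disjoint from $\delta_i$, so that the pair of pants $R_i=\Sigma_i\setminus\operatorname{int}(\delta_i\cup\delta_i^0)$ has area greater than $\ell_i-b_i'$. Let $\Theta$ vanish near $\delta_i$ and have integral $\nu_ie$ over $R_i$. Choose the tubular neighborhood of Step~2 to agree near $\delta_i$ with the coordinates of the ellipsoid. Define
\begin{align*}
\Delta_i&=\{0\le\mu\le\tau,\ \ 0\le t\le\ell_i-b_i'+\nu_ie(\tau-\mu)\},\\
\Delta_i'&=\{0\le t\le b_i',\ \ 0\le\mu\le\tau+a_i'(1-t/b_i')\}.
\end{align*}
These convex polygons have rational slopes and do not depend on $s$. Moreover $\vol T(\Delta_i)+\vol T(\Delta_i')=v_i$.

In $M^\sharp$, the polydisc $U|_{\delta_i}$ and the $i$th ellipsoid fit together to form a toric domain. Its moment polygon contains $s\Delta_i'$ and has the same lower right corner. By Proposition~\ref{p:toric}, this domain contains a wedge of any width $b_i\le s\,b_0(\Delta_i')$ and any volume less than $s^2\vol T(\Delta_i')$. The wedge is attached to the outlet $\partial\delta_i$ of the tube $U|_{R_i}$.

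The profile of this tube exceeds the function that defines $\Delta_i$. Lemma~\ref{l:join} therefore gives a wedge at the inlet, of any volume less than $\vol T(\Delta_i)+s^2\vol T(\Delta_i')$. The wedges for different $i$ are disjoint and miss $\V$. Let $s\to1$, and take for $b_0$ half the minimum of the numbers $b_0(\Delta_i)$ and $b_0(\Delta_i')$.
\end{proof}

\subsection{Gluing the ellipsoids to the pinwheels}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Perform small rational blow-ups along the $L_i$, removing disjoint domains $N_i$ with $\vol N_i<v_i$. Let $M$ be the result and $\V$ the union of the chains. In the coordinates of \eqref{eq:tri}, the sphere of the $i$th chain that meets the axis $\mu=0$ lies over a vertical edge $t=t_0$. Call it $V_i$. Apply Lemma~\ref{l:rel} to $(M,\V)$ with the volumes $v_i-\vol N_i$ and the widths $b_i=p_i^2\beta_i$, which we take smaller than the area of $V_i$. We now drop the index $i$.

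We may assume that, near the disc $\{z_1=0\}$, the resulting ellipsoid agrees with the toric chart at the vertex $(t_0,0)$. Indeed, any two area-preserving embeddings of a closed disc in $V$ minus the nodes are isotopic. The same is true of their extensions to symplectic tubular neighborhoods. Such an isotopy extends to a Hamiltonian isotopy of $M$ that preserves $V$ and is supported near $V$ minus the nodes. Back in $X$, the ellipsoid becomes a wedge attached to $\partial N$ along $\{t=t_0,\ \mu\le b\}$. Its volume can be any number less than $v-\vol N$.

With $x=t-\kappa_0\mu$, the moment image of $N$ is $\{0\le x\le f(\mu)\}$. Here $f$ is convex and piecewise affine with rational slopes, and it decreases to $0$ at some $\tau_1$. Hence $f=\sum f_j$, where $f_j(\mu)=k_j\max(\tau_j'-\mu,0)$ with $k_j\in\Q_{>0}$. The triangles $\Delta_j$ under the graphs of the $f_j$ satisfy $\sum\vol T(\Delta_j)=\vol N$.

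Let $s<1$ be close to $1$. Since $sf(c/s)<f(c)$ on $[0,s\tau_1]$, we can find $\epsilon>0$ and a smooth function $g$ on this interval with
\[
sf(c/s)<g(c)\le f(c)-\epsilon,\qquad g=f-\epsilon\ \text{ on }[0,b].
\]
The part of $N$ over $\{\mu\le s\tau_1,\ \epsilon\le x\le\epsilon+g(\mu)\}$ is a tube over an annulus, with profile $g$. It has an inlet of slope $\kappa_0$, and the wedge above is attached to its outlet.

Suppose that $b\le\frac12\min_j b_0(\Delta_j)$ and $\alpha b<v$. For $s$ close to $1$, Lemma~\ref{l:join} with the polygons $s\Delta_j$ gives a wedge $W_{\kappa_0}(\alpha,b)$ starting at the inlet. By \eqref{eq:tri}, the union of this wedge, the pinwheel and the part of $N$ over $\{x\le\epsilon,\ \mu\le b\}$ contains $E_{p,q}(\alpha,\beta)$. The embedding is the given one near the pinwheel. All the bounds imposed on $b$ are independent of $\alpha$, and the embeddings for different $i$ are disjoint.
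\end{proof}

\section{Proof of Proposition~\ref{p:toric}}\label{sec:prop}

Let $M$ be the toric orbifold of $\Delta$. Let $\Gamma\subset M$ be the preimage of all edges except the one on the axis $\mu=0$, so that $M\setminus\Gamma$ is the interior of $T(\Delta)$. Fix a toric resolution $Y_0\to M$ with at least one curve over the origin. After a shear, the curve over the origin that meets the axis corresponds to a vertical edge. Then $\kappa>0$.

\subsection{The class of the complement}
For small $b\ge0$, let $A_b\in H^2(Y_0;\R)$ be the class of the polygon $\Delta\cap\{t\ge\kappa b\}$, in which the other curves of the resolution have edges of length zero. It is a limit of toric symplectic classes, and $A_b^2=\vol T(\Delta)-\kappa b^2$.

We have $b^+(Y_0)=1$ and $A_0^2>0$. So $A_0$ is strictly positive on the nonzero elements of the closed forward cone. By compactness there is $\delta>0$ such that
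\begin{equation}\label{eq:delta}
A_b\cdot B\ge\delta\,|c_1\cdot B|\qquad\text{for $b\le\delta$ and all $B$ in the closed forward cone.}
\end{equation}
We take $\delta$ smaller than the height of the edge in direction $(\kappa,1)$, with $\kappa\delta^2<\vol T(\Delta)$. We can also arrange that $\delta$ works for all nearby polygons with the same edge directions. Put $b_0(\Delta)=\delta/2$.

Shrink $\Delta$ slightly, keeping its corner at the origin, and increase $a$ and $b$. We may then assume that all the data are rational, that $b<\delta$ and $a>\kappa b$, and that still $ab<\vol T(\Delta)$. It now suffices to embed $W_\kappa(\rho a,\rho b)$ for every $\rho<1$.

The triangle of the wedge has vertices $(0,0)$, $(\kappa b,b)$ and $(a,0)$. It consists of the corner already cut off and a triangle with legs $a-\kappa b$ and $b$ at a smooth vertex. Let $Y\to Y_0$ be the corresponding toric blow-ups, and put
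\[
A=A_b-\sum w_iE_i,\qquad (w_i)=\w(a-\kappa b,b).
\]
Then $A^2=\vol T(\Delta)-ab>0$, and $A\cdot A_0>0$, so $A$ is in the forward cone.

Let $\Ss\subset Y$ be the chain of all toric spheres except the one over the axis. The class $A$ is positive on the proper transforms of the components of $\Gamma$ and on the last exceptional curve. It vanishes on the other components of $\Ss$.

To see that $A$ is nonnegative on exceptional classes we use Biran's argument \cite{Bir}. We have $A\cdot E_i=w_i>0$. Let $E=B-\sum m_iE_i$ be any other exceptional class, with $B\in H_2(Y_0)$. By (F3), $m_i\ge0$. Also $A_b\cdot B=A_b\cdot E\ge0$, since $A_b$ is a limit of symplectic classes on $Y$. This settles the case where all $m_i$ vanish. Otherwise $B^2=\sum m_i^2-1\ge0$, so $B$ lies in the closed forward cone. Since $c_1\cdot B=1+\sum m_i$ and $w_i\le b$, inequality \eqref{eq:delta} gives
\[
A\cdot E\ge\delta\Big(1+\sum m_i\Big)-b\sum m_i>0 .
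\]

\subsection{Inflating and blowing down}
Let $\omega_0$ be a toric form on $Y$ obtained by very small cuts of $\Delta$. Let $\omega_\rho$ be the forms given by (F4), for $\rho$ in a compact interval $[0,\rho_1]\subset[0,1)$. By (F1) we may assume that $\Ss$ is a divisor for all of them.

Both $[\omega_0]$ and $A$ differ from $A_0$ by combinations of the spheres contracted by $Y\to M$. So the $\omega_\rho$-areas of the components of $\Ss$ are the edge lengths of a polygonal path. This path follows the edges under $\Gamma$, except that it cuts off a region at each resolved corner. The region $\Omega_\rho$ cut off at the origin contains the triangle of $W_\kappa(\rho a,\rho b)$. By (F1), a neighborhood of $\Ss$ is the toric model over a thin strip along this path, smoothly in $\rho$. The strip serves only as a chart, so it does not matter if it crosses itself in the plane.

Blow down at each resolved corner, as in section~\ref{sec:cut}. We obtain a smooth family of closed symplectic orbifolds $M_\rho$ with $M_0=M$. Each contains a standard copy of a fixed thin neighborhood $\mathcal N$ of $\Gamma$. Each also contains the toric piece over $\Omega_\rho$. That piece meets $\Gamma$ only over the edge in direction $(\kappa,1)$, and near that edge its coordinates agree with those of $\mathcal N$.

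The rational homology of $M_\rho$ is the orthogonal complement of the contracted spheres. On it, $[\omega_\rho]$ agrees with $A_0$, so the symplectic class of $M_\rho$ is constant. Since $H^1(\mathcal N;\R)=0$ and $\mathcal N$ contains all the singular points, Moser's argument gives a symplectomorphism $M_{\rho_1}\to M$ that is the identity near $\Gamma$. Its restriction to the piece over $\Omega_{\rho_1}$ yields the required embedding of $W_\kappa(\rho_1a,\rho_1b)$. \qed

\section{Computations for $\CP^2$}\label{sec:cp2}

Let $p\ge2$ and suppose that $\CP^2$ contains a $(p,q)$-pinwheel. By \cite{ES} (see \cite[\S1.3--1.4]{ABEHS}) there are positive integers $u,v<p$ with
\[
p^2+u^2+v^2=3puv,\qquad qv\equiv3u\pmod p .
\]
The numbers $p,u,v$ are pairwise coprime and prime to $3$, and $p\ge2uv$. We also use the Isotopy Theorem of \cite{ABEHS}: any two symplectic embeddings of a pin-ellipsoid in $\CP^2$ differ by a Hamiltonian diffeomorphism.

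\subsection{A ruled model for the rational blow-up}
Rulings of the rational blow-up also play a central role in \cite{ABEHS}. We construct the one we need directly. Consider the integers
\[
r_0=\frac{qv-3u}{p},\qquad r_1=\frac{(p-q)u-3v}{p}.
\]
The Markov equation gives $8+r_0/v+r_1/u=3p/(uv)$.

If $v\ge2$, then $3u<p$, and it follows that $0<r_0<v$ and $\gcd(r_0,v)=1$. If $v=1$, then $q=3u-p$ and $r_0=-1$. The same holds for $r_1$ and $u$. Replace each value $-1$ by $0$, and let $n$ be $8$ minus the number of replacements. Then
\[
n+\frac{r_0}{v}+\frac{r_1}{u}=\frac{3p}{uv}.
\]
Put
\[
\kappa=\frac{r_1}{u}+\frac{3v}{pu}-\frac1{p^2}.
\]
This equals $\kappa_0$ if $u\ge2$, and $\kappa_0+1$ if $u=1$. In particular $\kappa<2$.

Take the Hirzebruch surface $\F_n$ with counterclockwise edge directions $(1,0)$, $(0,1)$, $(-1,0)$, $(-n,-1)$. The first edge is a section $D$ with $D^2=n$, and the second is a fiber $F$. Make the toric blow-ups at the two upper corners that create edges with directions
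\[
\xi_1=(-r_1,u),\qquad \xi_0=(-nv-r_0,-v).
\]
None are needed at a corner where $r_i=0$. Then blow up one general point on each of the two curves with these directions, and call the result $Y_0$. Its boundary is an anticanonical cycle $D+\mathcal C$, where $\mathcal C$ is a chain of $b_2(Y_0)-1$ spheres.

For $\beta\ge0$ put $b=p^2\beta$ and $f=uv/p-v^2\beta$. Take the class on $\F_n$ that has value $f$ on $F$ and value $3pf/(uv)-r_1b/u$ on $D$. Subtract from it the exceptional classes, with the weights
\begin{equation}\label{eq:weights}
f\,\w(1,r_0/v),\quad f/v,\quad (f-b)\,\w(1,r_1/u),\quad (f-b)/u .
\end{equation}
Call the result $A_\beta$. Before the two general blow-ups, this is the class of the polygon whose nonzero edges are $D$, a vertical edge of length $b$, and edges in the directions $\xi_1$, $\xi_0$ of affine lengths $(f-b)/u$, $f/v$. So $A_\beta$ has value $b$ on the first sphere of $\mathcal C$ and vanishes on the others. Moreover
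\begin{equation}\label{eq:AD}
A_\beta\cdot D=3-\kappa b-\beta .
\end{equation}
The class $H=A_0$ is orthogonal to $\mathcal C$ and satisfies $H\cdot D=3$ and
\[
H^2=\frac{u^2v^2}{p^2}\Big(\frac{3p}{uv}-\frac1{u^2}-\frac1{v^2}\Big)=1 .
\]

Next we identify the chain. Lowering by one the self-intersection of the sphere with direction $\xi$ applies the shear $T_\xi(y)=y+\det(\xi,y)\,\xi$ to all later edge directions. Since $\det(\xi_1,\xi_0)=3p$, the toric model of $\mathcal C$ has incoming direction $(1,0)$ and outgoing direction
\[
T_{\xi_1}T_{\xi_0}(1,0)=(1,0)+v\,\xi_0+(3pv-u)\,\xi_1=(-p^2\kappa,\ p^2).
\]
In particular its intersection form is nondegenerate. It is negative definite because $\mathcal C$ is orthogonal to $H$. After the reflection $t\mapsto-t$, the chain $\mathcal C$ is therefore a resolution of the cone of $B_{p,q}$, with first edge vertical.

By negative definiteness, $3H$ is $D$ plus a nonnegative combination of the curves in $\mathcal C$. Hence $H$ is nef.

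Cutting the cone along $t=\kappa b$ shortens its two edges by $\kappa b$ and $\beta$. The curves $D$ and $\mathcal C$ span the rational homology. So \eqref{eq:AD} shows that $A_\beta$ is the class obtained from $H$ by this cut.

Finally, let $\alpha/\beta$ be rational with $a=\alpha-\kappa b>0$. Let $Y\to Y_0$ be the toric blow-ups associated with $(w_i)=\w(a,b)$ at the point where $D$ meets the first sphere of $\mathcal C$. Let $\Ss$ be the preimage of $\mathcal C$, and put
\[
A=A_\beta-\sum w_iE_i .
\]
This is the class obtained from $H$ by cutting off the triangle of $E_{p,q}(\alpha,\beta)$. It has square $1-p^2\alpha\beta$. It is positive on the last exceptional curve $S_*$ and vanishes on the other components of $\Ss$.

\begin{prop}\label{p:crit}
The pin-ellipsoid $E_{p,q}(s\alpha,s\beta)$ embeds in $\CP^2$ for all $s<1$ if and only if $p^2\alpha\beta\le1$ and $A\cdot E\ge0$ for every exceptional class $E$ of $Y$.
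\end{prop}

This is the usual criterion for packing $\F_n$ by balls with the sizes \eqref{eq:weights} and $\w(a,b)$. For rational data it is decided by finitely many Cremona moves; see \cite{MS}.

\begin{proof}
Choose a K\"ahler form $\omega_0$ on $Y$, scaled so that $H\cdot[\omega_0]=1$, and make $\Ss$ orthogonal. Then $[\omega_0]=H-\sum c_jS_j$ with $c_j>0$.

Blow down $\Ss$, using any form in a class of this shape for which $\Ss$ is a divisor. The result is a closed symplectic manifold with $b_2=1$, $[\omega]^2=1$ and $c_1\cdot[\omega]=3$. A closed symplectic 4-manifold with $c_1\cdot[\omega]>0$ is rational or ruled \cite{Liu}, and the symplectic form on $\CP^2$ is unique up to scale and diffeomorphism \cite{Tau}. So the result is the standard $\CP^2$.

Suppose that the conditions hold. For $s<1$ with $s\alpha\in\Q$, the class $(1-s)H+sA$ satisfies the hypotheses of (F4), since $H$ is nef. Inflate and blow down. The region glued in contains $E_{p,q}(\rho s\alpha,\rho s\beta)$, with $\rho$ as close to $1$ as we like.

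Conversely, suppose that $E_{p,q}(s\alpha,s\beta)$ embeds. By the Isotopy Theorem, we may assume that near the pinwheel this embedding agrees with the one obtained by blowing down $(Y,\omega_0)$. Shrink the region that is cut out until it lies in this common neighborhood. Then expand it along the given embedding. This deforms $\omega_0$ to forms with classes arbitrarily close to $(1-s)H+sA$. By (F3), that class is nonnegative on exceptional classes. Now let $s\to1$.
\end{proof}

The set of $(\alpha,\beta)$ for which an embedding exists is open, and is preserved when $\alpha$ or $\beta$ decreases. Both formulas in Theorem~B are continuous. So it suffices to check the criterion for rational $\alpha$ and $\beta$.

\subsection{The first step after the staircase}
We prove Theorem~B(i). The argument is the familiar one with a negative curve on a surface of Picard rank two; compare \cite{DHKRS,Ev}.

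If $v=1$, the last curve of the chain is a $(-1)$-curve orthogonal to $A$, and we contract it. Then $D^2=j-1$, where $j=9$ if $u\ge2$ and $j=8$ if $u=1$. In both cases $j+\kappa=9+\kappa_0$.

Suppose that $\alpha\ge\sigma_p$ and $\alpha b\le1$. Using $\sigma_p(3-\sigma_p)=p^{-2}$, we get
\[
\frac ab\ge\sigma_p^2-\kappa=j-1+\frac qp-\frac{3}{p^2\sigma_p}>j-1 .
\]
So the first $j$ weights of $\w(a,b)$ have sum $\min(a,jb)$.

If $a>jb$, move the center of the $(j+1)$st blow-up off $D$, to a general point of the $j$th exceptional curve, and let the later centers follow it. This deformation keeps the chain $\Ss$ holomorphic and does not change its classes. In all cases, $E_*=D-E_1-\dots-E_j$ is now an irreducible $(-1)$-curve. By \eqref{eq:AD},
\[
A\cdot E_*=\max\{3-\alpha-\beta,\ \ 3-p(10p-q)\beta\}.
\]
Proposition~\ref{p:crit} gives the upper bound in (i).

Now let $\beta$ be equal to that bound. For $\alpha$ in the stated range, this gives $A^2\ge0$ and $A\cdot E_*=0$. The class $\mathcal E=H-A$ is a nonnegative combination of the components of $\Ss$, and it is orthogonal to all of them except $S_*$. By negative definiteness, we can add to $E_*$ a nonnegative combination of the components other than $S_*$ to get a class $E^\sharp$ orthogonal to those components. Then $E^\sharp$ lies in the span of $H$ and $\mathcal E$, and $H\cdot E^\sharp=3$. So
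\[
A=\tfrac13E^\sharp+c\,\mathcal E\qquad\text{for some }c\in\R .
\]
Pairing with $A$ gives $0\le A^2=c\,p^2\alpha\beta$, so $c\ge0$. Thus $A$ is a nonnegative combination of irreducible curves, each of which it meets nonnegatively. It is therefore nef, and by (F3) it satisfies the criterion. \qed

\subsection{Full fillings for $\alpha\ge4$}
We prove Theorem~B(ii). Let $\alpha\ge4$ and $b=1/\alpha$, so that $A^2=0$. Put $h=uv/p\le\frac12$ and $\eta=v^2/p^2\le\frac14$. The Markov equation reads $3h=1+\eta+u^2/p^2$. Hence
\begin{equation}\label{eq:fb}
\frac fb=\alpha h-\eta\le\frac\alpha2,\qquad
\frac fb-1=(\alpha-3)h+\frac{u^2}{p^2}\ge\frac{1+\eta}{3}.
\end{equation}
In particular, all the weights lie in $[0,f]$.

Divide $A$ by $f$. From now on, let $E_i$ and $w_i$ range over all the exceptional classes of $Y\to\F_n$ and their normalized weights. Whenever $w_i>\frac12$, replace $E_i$ by $F-E_i$, which replaces $w_i$ by $1-w_i$. There is then a rational class $B$, with $B^2=B\cdot E_i=0$ and $B\cdot F=1$, such that
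\[
c_1=2B+2F-\sum E_i,\qquad A=B+gF-\sum w_iE_i,\qquad 2g=\sum w_i^2 .
\]

Let $E=dB+kF-\sum m_iE_i$ be an exceptional class. Since $F$ is nef, $d\ge0$. If $d=0$, then $E$ is $E_i$ or $F-E_i$, and $A\cdot E\ge0$. So let $d\ge1$, in which case $m_i\ge0$. The equations $E^2=-1$ and $c_1\cdot E=1$ give, respectively,
\begin{align}
2d\,(A\cdot E)&=\sum(m_i-dw_i)^2-1,\label{eq:quad}\\
A\cdot E&=d(g-1)+\tfrac12+\sum m_i\big(\tfrac12-w_i\big).\label{eq:lin}
\end{align}

Suppose first that $b/f\le\frac12$. The weights from $\w(a,b)$ have not been changed, so by \eqref{eq:fb}
\[
2g\ge\frac{ab}{f^2}\ge\frac{4(\alpha^2-2)}{\alpha^2}>2 .
\]
Then \eqref{eq:lin} shows that $A\cdot E>0$.

Now suppose that $b/f>\frac12$, and put $\varepsilon=1-b/f$. By \eqref{eq:fb},
\[
\frac14\le\frac{1+\eta}{4+\eta}\le\varepsilon<\frac12 .
\]
Since $a/b=\alpha^2-\kappa>14$, at least $14$ of the weights equal $\varepsilon$. Assume that $A\cdot E<0$. Then $\sum(m_i-dw_i)^2<1$ by \eqref{eq:quad}.

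If $d\ge2$, the Cauchy--Schwarz inequality shows that the $m_i$ belonging to $14$ such weights have sum at least $14d\varepsilon-\sqrt{14}$. Also $g\ge7\varepsilon^2$. So \eqref{eq:lin} gives
\[
A\cdot E\ge d\big(7\varepsilon(1-\varepsilon)-1\big)+\tfrac12-\sqrt{14}\,\big(\tfrac12-\varepsilon\big)
\ge\tfrac58+\tfrac12-\tfrac{\sqrt{14}}4>0,
\]
a contradiction.

If $d=1$, then $\sum w_i^2\le\sum(m_i-w_i)^2<1$. We bound this sum from below. The first $\lfloor a/b\rfloor$ weights from $\w(a,b)$ contribute $\varepsilon^2$ each. If the next one was replaced, it contributes at least $\varepsilon^2$. If not, the remaining ones contribute $(b/f)^2>\varepsilon^2$ times the fractional part of $a/b$. The last two groups in \eqref{eq:weights} contribute $(r_1/u+u^{-2})\varepsilon^2$. Using the Markov equation again,
\[
\sum w_i^2\ge\Big(\alpha^2-\kappa+\frac{r_1}u+\frac1{u^2}\Big)\varepsilon^2
=\Big(\alpha^2-\frac{\eta}{u^2}\Big)\varepsilon^2
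\ge\frac{(16-\eta)(1+\eta)^2}{(4+\eta)^2}\ge1,
\]
which is again a contradiction. So $A$ satisfies the criterion of Proposition~\ref{p:crit}. \qed

\begin{rmk}\label{r:window}
Further obstructions do occur between the two ranges of Theorem~B. Take $(p,q)=(13,11)$, so that $(u,v)=(1,5)$, $r_0=4$ and $n=7$. Let $E'$ be the exceptional class of weight $4f/5$ in \eqref{eq:weights}, and let $E_1,\dots,E_{13}$ be the first thirteen classes for $\w(a,b)$. The section class $D+3F-E'-E_1-\dots-E_{13}$ is exceptional. When $a\ge13b$, its pairing with $A$ is $\frac{50}{13}-2447\beta$. For $\alpha=3.762$ and $\beta=1/(169\alpha)$ we do have $a\ge13b$, and the pairing is negative. Hence $\beta_{13,11}(3.762)$ is strictly below the volume bound.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{ABH} N. Adaloglou, G. Bargall\'o i G\'omez and J. Hauber, \emph{The nearby Lagrangian conjecture for pinwheels}, arXiv:2605.22473.

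\bibitem{ABEHS} N. Adaloglou, J. Brendel, J. Evans, J. Hauber and F. Schlenk, \emph{Markov staircases}, arXiv:2509.03224.

\bibitem{AH} N. Adaloglou and J. Hauber, \emph{Pinwheels in symplectic rational and ruled surfaces and non-squeezing of rational homology balls}, arXiv:2503.16250.

\bibitem{Bir} P. Biran, \emph{Symplectic packing in dimension 4}, Geom. Funct. Anal. 7 (1997); \emph{A stability property of symplectic packing}, Invent. Math. 136 (1999).

\bibitem{BHO} O. Buse, R. Hind and E. Opshtein, \emph{Packing stability for symplectic 4-manifolds}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{CM} K. Cieliebak and K. Mohnke, \emph{Symplectic hypersurfaces and transversality in Gromov--Witten theory}, J. Symplectic Geom. 5 (2007).

\bibitem{CG} D. Cristofaro-Gardiner, \emph{Symplectic embeddings from concave toric domains into convex ones}, J. Differential Geom. 112 (2019).

\bibitem{Don} S. K. Donaldson, \emph{Symplectic submanifolds and almost-complex geometry}, J. Differential Geom. 44 (1996).

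\bibitem{DHKRS} M. Dumnicki, B. Harbourne, A. K\"uronya, J. Ro\'e and T. Szemberg, \emph{Very general monomial valuations of $\mathbb P^2$ and a Nagata type conjecture}, Comm. Anal. Geom. 25 (2017).

\bibitem{Edt} O. Edtmair, \emph{Packing stability and the subleading asymptotics of symplectic Weyl laws}, arXiv:2509.15390.

\bibitem{Ev} J. D. Evans, \emph{Weighted Seshadri constants and ellipsoid embeddings}, arXiv:2605.27574.

\bibitem{ES} J. D. Evans and I. Smith, \emph{Markov numbers and Lagrangian cell complexes in the complex projective plane}, Geom. Topol. 22 (2018).

\bibitem{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).

\bibitem{Gom} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).

\bibitem{Kho} T. Khodorovskiy, \emph{Symplectic rational blow-up}, arXiv:1303.2581.

\bibitem{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).

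\bibitem{McD} D. McDuff, \emph{Symplectic embeddings of 4-dimensional ellipsoids}, J. Topol. 2 (2009).

\bibitem{MO} D. McDuff and E. Opshtein, \emph{Nongeneric $J$-holomorphic curves and singular inflation}, Algebr. Geom. Topol. 15 (2015), arXiv:1309.6425.

\bibitem{MS} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012).

\bibitem{Ops} E. Opshtein, \emph{Singular polarizations and ellipsoid packings}, Int. Math. Res. Not. (2013), arXiv:1011.6358.

\bibitem{Sch} F. Schlenk, \emph{Embedding problems in symplectic geometry}, de Gruyter, 2005.

\bibitem{Sym} M. Symington, \emph{Symplectic rational blowdowns}, J. Differential Geom. 50 (1998); \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. 1 (2001).

\bibitem{Tau} C. H. Taubes, \emph{The Seiberg--Witten and Gromov invariants}, Math. Res. Lett. 2 (1995).

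\end{thebibliography}

\end{document}
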